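\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\mathit{core}}
\newcommand{\Rooted}{\mathsf{Rooted}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Fully dynamic isomorphism testing for maps of arbitrary genus in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isomorphism query on two maps, that is, connected graphs embedded in surfaces, asks whether they are equal up to a renaming of their half-edges.
We show that such queries, together with insertions and deletions of edges, can be supported in $\tO(n^{1-\eps})$ amortized expected time, where $n$ is the size of the maps and $\eps=10^{-4}$.
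The genus is unrestricted and may change with every update.
Rooted queries, which prescribe the image of one half-edge, can be supported in $\tO(n^{11/12})$ time per operation.
To our knowledge, these are the first sublinear bounds for either problem without a restriction on the genus.
Both data structures are Monte Carlo randomized.
They work for any constant number of permutations of a labelled set, and so they also apply to simultaneous conjugacy and to triangulations of any fixed dimension.
\end{abstract}

\section{Introduction}
An \emph{oriented map} is given by two permutations of a set of $n$ half-edges, called \emph{darts}.
One rotates the darts around each vertex, and the other exchanges the two darts of each edge.
Testing two maps for isomorphism is thus a case of \emph{simultaneous conjugacy}, which asks for one bijection that carries a given tuple of permutations to another.

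An isomorphism of connected maps is determined by the image of one dart.
Hence the rooted problem takes $O(n)$ time, and trying all roots takes $O(n^2)$ time.
Brodnik et al.~\cite{BMP21,BMP20} reduced the latter bound to $O(n^2/\log n)$.
Linear time is possible on the sphere~\cite{HW74} and on every fixed surface~\cite{KMNZ}.
These linear-time algorithms rely on Euler's formula, and Kawarabayashi et al.~\cite{KMNZ} conjectured that no truly subquadratic algorithm exists for unrestricted genus.

Less is known when the input changes.
For strings, which may be viewed as labelled paths, equality can be maintained in polylogarithmic time under splitting and concatenation~\cite{MSU97,GKKLS18}.
Etessami~\cite{Ete98} maintained isomorphism of trees, Mehta~\cite{Meh14} that of 3-connected planar graphs, and recently Datta et al.~\cite{DKTVZ26} that of all planar graphs.
These three results concern constant parallel time with polynomial work, and they do not bound the sequential update time by a sublinear function.

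In this paper, we ask whether an update can be handled in less time than it takes to read the input, with no assumption on the surface.
We work with \emph{dart structures}, which consist of a constant number of permutations of a set of labelled darts.
An update exchanges two images of one permutation, changes a label, or inserts or deletes an isolated dart.
Below, $n$ is the number of darts, and $\tO$ hides factors polylogarithmic in $n$.
The operations are assumed not to depend on our random choices, and each answer is correct with high probability.

\begin{theorem}[Rooted queries]\label{thm:rooted}
After $\tO(n^{23/12})$ expected preprocessing time, a dart structure can be maintained in $\tO(n^{11/12})$ amortized expected time per update so that the following query $\Rooted(x,y)$ takes $\tO(n^{11/12})$ time:
is there an isomorphism from the component of $x$ to the component of $y$ that sends $x$ to $y$?
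\end{theorem}

\begin{theorem}[Isomorphism queries]\label{thm:iso}
Let $\eps=10^{-4}$.
After $\tO(n^{2-\eps})$ expected preprocessing time, two dart structures $G$ and $H$ can be maintained in $\tO(n^{1-\eps})$ amortized expected time per operation under updates and the following query $\Iso$, which is allowed whenever both are connected:
are $G$ and $H$ isomorphic?
\end{theorem}

We add some comments on these results and on the origin of the tools.
\begin{itemize}
\item Theorem~\ref{thm:iso} shows that the exponent is below one.
We have not optimized it, and we prove no lower bound.
Since the preprocessing is truly subquadratic, the theorem also rules out the randomized form of the conjecture in~\cite{KMNZ}.
\item For Theorem~\ref{thm:rooted}, we store fingerprints of regions around sampled darts and compare two regions when both are sampled.
Difference covers play this role for longest common extensions of strings~\cite{BGSV14}.
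Our regions are level sets of random walks, as in local partitioning~\cite{ST13}, and an entropy inequality of the kind used in~\cite{BDKY15} bounds their boundaries.
\item For Theorem~\ref{thm:iso}, we repeatedly halve a set of candidate roots by distinguishing words, as Brodnik et al.~\cite{BMP21} do.
We shorten these words by the doubling method of Babai and Szemer\'edi~\cite{BS84}.
\item The main difficulty arises when all darts look alike, so that no small set of candidates is available.
We prove that such a structure either has very many automorphisms, or cannot be turned into a non-isomorphic structure of the same kind by few updates.
The proof uses collisions of random walks~\cite{GR99}, self-correction~\cite{BLR93}, and a finite analogue of Justin's theorem on groups of linear growth~\cite{Jus71}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Dart structures}
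A dart structure consists of a finite set $\Omega$, permutations $a_1,\ldots,a_d$ of $\Omega$ with $d=O(1)$, and a label $\lambda(x)$ of $O(\log n)$ bits for each $x\in\Omega$.
Let $A=\{a_1^{\pm1},\ldots,a_d^{\pm1}\}$ be the set of \emph{letters}.
For a word $w$ over $A$, we write $xw$ for the dart reached from $x$ by applying the letters from left to right.
The empty word is denoted by $1$.
We say that $w$ is \emph{closed} at $x$ if $xw=x$.
A pair $(x,a)\in\Omega\times A$ is an \emph{edge}, and it leads to $xa$.
An update redirects at most four edges.
An \emph{isomorphism} is a label-preserving bijection $\varphi$ with $\varphi(xa)=\varphi(x)a$ for all edges.
We often use that every word acts as a permutation.

We may regard $\Omega$ as fixed.
If there are $m$ darts in total, we give each structure $m/4$ isolated spare darts and rebuild after $m/4$ updates.
The preprocessing bounds make this affordable.
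From now on $n=|\Omega|$.
In Theorem~\ref{thm:iso}, $\Omega$ consists of $G$, $H$ and the spare darts, so $|G|=|H|$ implies $|G|\ge n/4$.

We use a word RAM with $\Theta(\log n)$-bit words, assume that $n$ is large, and omit rounding.
``With high probability'' (w.h.p.) means with probability $1-n^{-c'}$ for any desired constant $c'$.
The letter $c$ denotes a sufficiently large constant.
Dictionaries are balanced search trees.
We also use that a spanning forest of a dynamic multigraph, with Euler tours of its trees, can be maintained deterministically in $\tO(1)$ amortized time~\cite{HLT01}.

\subsection{Random words and patterns}
A \emph{random word of length $t$} is a product of $t$ independent steps.
Each step is empty with probability $1/2$ and is a uniform letter otherwise.
Let $p_t(x,z)$ be the probability that such a word takes $x$ to $z$.
The matrix $p_t$ is symmetric and doubly stochastic.
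The next two lemmas are variants of known facts, and we prove them in the appendix.

\begin{lemma}[cf.~\cite{BDKY15}]\label{lem:smooth}
For every dart structure and every $t\ge1$,
\[
\sum_{z\in\Omega}\sum_{a\in A}\|p_t(z,\cdot)-p_t(za,\cdot)\|_1=O\big(n\sqrt{(\log n)/t}\big).
\]
\end{lemma}

\begin{lemma}[cf.~\cite{AKLLR79}]\label{lem:universal}
For $V\le n$, a random word of length $cV^3\log n$ is w.h.p.\ \emph{$V$-universal}:
in every connected dart structure and from every start, its prefixes reach at least $V$ darts or all darts.
\end{lemma}

The \emph{pattern} of a dart $x$ for a list of words $w_1,\ldots,w_N$ is the sequence whose $j$-th entry consists of $\lambda(xw_j)$ and the largest $i<j$ with $xw_i=xw_j$, or $0$ if there is none.
The second part is Baker's encoding~\cite{Bak96}.
Two darts $x,y$ have the same pattern iff $xw_j\mapsto yw_j$ is a well-defined label-preserving injection.

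\begin{lemma}\label{lem:table}
Fix a list of $N$ words of length at most $t$, and let $X\subseteq\Omega$ contain each dart with probability at most $\rho$.
With $\tO(n+\rho nNt)$ expected preprocessing time and $\tO(1+\rho Nt^2)$ expected update time, we can maintain all triples $(x,j,xw_j)$ with $x\in X$, searchable by any two coordinates, and a fingerprint of the pattern of each $x\in X$.
Given two darts of $X$, we can w.h.p.\ find an entry where their patterns differ, or report that there is none, in $\tO(1)$ time.
\end{lemma}
\begin{proof}
We store the walk from each $x\in X$ along each word, and at each dart a list of the walks that visit it.
For a given word, step and dart, exactly one start reaches that dart at that step.
Hence an update affects $O(Nt)$ walks, of which $O(\rho Nt)$ are stored in expectation.
We recompute each of these.
Moving one endpoint changes at most three entries of one pattern.
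For each pattern we keep a binary tree of Karp--Rabin fingerprints~\cite{KR87}, and we find a differing entry by descending two such trees.
\end{proof}

\section{Rooted queries}\label{sec:rooted}
This section proves Theorem~\ref{thm:rooted}.

\head{The data structure.}
Let $t=n^{1/6}$ and $L=c\log^2 n$.
A \emph{level} is a power of two $s$ with $1\le s\le4n$.
Put
\[
\beta_s=\min\{1,\sqrt{nt}/s\},\qquad \alpha_s=\min\{1,L/(s\beta_s)\}.
\]
For every level, we choose the following independently:
\begin{itemize}
\item a set $X_s$ of \emph{hubs} and a set $Y_s$ of \emph{targets}, which contain each dart independently with probability $\alpha_s$ and $\beta_s$, respectively;
\item a list $W_s$ of $cs\log n$ random words and a list $W'_s$ of $4ts$ random words, all of length $t$;
\item a uniform threshold $\theta_s\in\{t+1,\ldots,2t\}$.
\end{itemize}
Hubs of different levels are regarded as different.

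\begin{definition}
For $v\in\Omega$, let $\core_s(v)$ be the set of darts $z$ such that $vw=z$ for at least $\theta_s$ entries $w$ of $W'_s$.
Let $\partial_s(v)$ be the set of edges that lead from $\core_s(v)$ to its complement.
\end{definition}

We use Lemma~\ref{lem:table} twice per level.
For the darts of $X_s\cup Y_s$, we maintain the patterns for the list $(wa : w\in W_s,\ a\in A\cup\{1\})$.
For the hubs, we maintain the endpoints of $W'_s$.
From these we maintain $\core_s(v)$ and $\partial_s(v)$ for each hub, and for each dart the list of hubs whose cores contain it.
We also maintain a spanning forest of $\Omega$ with its Euler tours.
The expected update time per level is
\[
\tO(\beta_s st^2+\alpha_s st^3)=\tO(n^{1/2}t^{5/2})=\tO(n^{11/12}),
\]
and the preprocessing time is at most $n$ times this.

\begin{lemma}\label{lem:cores}
Statements (a)--(c) hold w.h.p.\ for all darts and levels.
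\begin{enumerate}
\item[(a)] Every dart of $\core_s(v)$ equals $vw$ for some $w\in W_s$.
\item[(b)] Every dart lies in the cores of $O(L/\beta_s)$ hubs of level $s$.
\item[(c)] For every dart $z$ there is a level $s$ at which $z$ lies in the core of some hub. If $\beta_s<1$, it lies in the cores of $\Omega(L/(\beta_s\log n))$ hubs of that level.
\end{enumerate}
Moreover, $\mathbf{E}\sum_{v\in\Omega}|\partial_s(v)|=\tO(sn/\sqrt t)$ for every level.
\end{lemma}
\begin{proof}
The number of entries of $W'_s$ that take $v$ to $z$ is binomial with mean $4ts\,p_t(v,z)$.
By Chernoff bounds, w.h.p.\ $\core_s(v)$ contains every $z$ with $p_t(v,z)\ge1/s$ and no $z$ with $p_t(v,z)<1/(8s)$.
This gives (a).
Each word takes exactly one dart to $z$, so $z$ lies in $\core_s(v)$ for at most $4s$ darts $v$.
This gives (b).

For (c), the values $p_t(v,z)$ below $1/(2n)$ sum to at most $1/2$.
So for some level $s$, the values in $[1/s,2/s)$ sum to $\Omega(1/\log n)$.
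Then $z\in\core_s(v)$ for $\Omega(s/\log n)$ darts $v$, and for at least one.
If $\alpha_s=1$, all of them are hubs and $\beta_s=1$.
Otherwise, a Chernoff bound gives the claim.

For the last statement, fix $v$ and an edge $(z,a)$.
Let $\xi,\xi'$ count the entries of $W'_s$ that take $v$ to $z$ and to $za$, and let $\mu,\mu'$ be their means.
If $\mu<t/2$, the edge is in $\partial_s(v)$ with probability $e^{-\Omega(t)}$.
Otherwise, the random threshold bounds this probability by
\[
\frac{\mathbf{E}|\xi-\xi'|}{t}\le\frac{|\mu-\mu'|+\sqrt\mu+\sqrt{\mu'}}{t}\le\frac{2|\mu-\mu'|+2\mu\sqrt{2/t}}{t}.
\]
Now sum over $v,z,a$.
The terms $|\mu-\mu'|$ sum to $\tO(sn\sqrt t)$ by Lemma~\ref{lem:smooth} and the symmetry of $p_t$.
The terms $\mu$ sum to $O(tsn)$.
\end{proof}

\head{The query algorithm.}
If the components of $x$ and $y$ differ in size, we answer no.
Assume that they have the same size.
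A pair of the form $(xw,yw)$ is called \emph{derived}.
A \emph{conflict} is either a derived pair with two different labels, or two derived pairs that agree in exactly one coordinate.
A conflict proves that the answer is no, and the algorithm stops when it finds one.

The algorithm keeps a queue of derived pairs, initially containing $(x,y)$.
It also keeps a set of \emph{active} hubs $v$, each with a map $\psi_v$ on its core such that all pairs $(z,\psi_v(z))$ are derived.
A pair $(z,z')$ taken from the queue is processed as follows.
\begin{enumerate}
\item If $z$ lies in the core of an active hub, choose one such hub $v$.
If $\psi_v(z)\ne z'$, we have a conflict.
Otherwise, the pair is finished.
\item If there is no such hub, scan the hubs $v$ whose cores contain $z$, in increasing order of their level $s$.
For each, take the first $w\in W_s$ with $vw=z$ and \emph{examine} the derived pair $(v,v')$, where $v'=z'w^{-1}$.
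Check that it is not in conflict with a pair examined earlier.
End the scan as soon as $v'\in Y_s$.
\item Compare the level-$s$ patterns of $v$ and $v'$.
A differing entry gives a conflict.
If they agree, activate $v$ with $\psi_v(vw)=v'w$ for $w\in W_s$, and put $(ua,\psi_v(u)a)$ in the queue for every $(u,a)\in\partial_s(v)$.
\end{enumerate}
When the queue is empty, we check that $\psi_v(x)=y$ for every active hub whose core contains $x$.
If this gives no conflict, we answer yes.
The maps $\psi_v$ are never written out, since Lemma~\ref{lem:table} evaluates them in $\tO(1)$ time.

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
We first show that w.h.p.\ no scan runs out of hubs.
Fix any pair $(z,z')\in\Omega^2$ and the level $s$ of Lemma~\ref{lem:cores}(c).
The darts $v'$ that Step~2 would compute at this level do not depend on $Y_s$.
If two of them coincide, a full scan finds a conflict.
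Otherwise, one of them lies in $Y_s$ w.h.p.
A union bound covers all $n^2$ pairs.

Suppose that the algorithm answers yes.
Let $Z$ be the set of pairs $(u,\psi_v(u))$, where $v$ is active and $u$ lies in its core.
Every pair that entered the queue is in $Z$, and every pair of $Z$ has equal labels.
The set $Z$ is closed under applying a letter to both coordinates.
For an edge inside a core this follows from the equality of patterns, and for an edge leaving a core the resulting pair was queued.
If $xw=xw'$, then $(x,yww'^{-1})\in Z$, and the final check gives $yw=yw'$.
So $xw\mapsto yw$ is well defined, preserves labels and commutes with the letters.
It is onto the component of $y$, and hence bijective.

We now bound the time.
Fix a level $s$, condition on all random choices except $Y_s$, and reveal whether $v'\in Y_s$ when $(v,v')$ is first examined.
Until a conflict occurs, each hub is examined with only one $v'$, and different hubs of the level have different $v'$.
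Hence each hub becomes active with probability at most $\beta_s$.
As $\alpha_s\beta_s\le L/s$, the level has $\tO(n/s)$ active hubs in expectation.
By Lemma~\ref{lem:cores}, their boundaries have expected total size $\tO(n/\sqrt t)$.
This also bounds the number of queued pairs.

For Step~1, note that a core occupies $O(1+|\partial_s(v)|)$ intervals of the Euler tour of the component of $x$.
Their ends are the traversals of tree edges in $\partial_s(v)$.
On activation we insert these intervals into a segment tree, so Step~1 takes $\tO(1)$ time.

A scan that ends at a level with $\beta_s=1$ examines only one hub, and it reads $v'$ from the table in $\tO(1)$ time.
At the other levels we compute $v'$ by walking $t$ steps.
A scan that ends at such a level takes $\tO(t/\beta_s)$ time by Lemma~\ref{lem:cores}(b).
In expectation, all these scans take $\tO(tn/(s\beta_s))=\tO(\sqrt{nt})$ time.

Thus a query finishes within $\tO(n/\sqrt t)=\tO(n^{11/12})$ time with probability at least $1/2$.
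We keep $O(\log n)$ independent copies of the data structure and run each for that long.
\end{proof}

We record two properties of this algorithm for later use.
By a union bound, w.h.p.\ it is correct and fast for all pairs $(x,y)$ at once, so its arguments may be chosen adaptively.
Also, a conflict comes with a \emph{derivation}: a sequence of $\tO(n^{11/12})$ pairs that starts with $(x,y)$ and includes the conflict, in which each pair is obtained from an earlier one by a known word of length at most $t+1$.

\section{Isomorphism testing from an invariant set}\label{sec:invariant}
Let $G$ and $H$ be connected, with $|G|=|H|\ge n/4$.
A nonempty set $C\subseteq G\cup H$ is \emph{invariant} if every isomorphism $G\to H$ maps $C\cap G$ onto $C\cap H$.
The goal of this section is to show that a small invariant set suffices for a fast query.

\begin{lemma}\label{lem:invariant}
With $\tO(n^{11/12})$ amortized expected time per update, we can decide w.h.p.\ whether $G\cong H$ in $\tO(|C|n^{6\eps}+n^{1-\eps})$ time, given any invariant set $C$.
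\end{lemma}

If $C$ misses $G$ or $H$, the answer is no.
Otherwise, we shall either find an isomorphism or \emph{split} $C$.
To split $C$ is to evaluate on all of $C$ a non-constant test whose outcome is preserved by every isomorphism $G\to H$.
The least frequent outcome then gives an invariant set of at most half the size, so $O(\log n)$ rounds suffice.
Our tests ask, for $q\in C$ and fixed words $w,w'$, for the label of $qw$, whether $qw=qw'$, or whether $qw\in Cw'$.
All of these are preserved.

\head{Short words and centres.}
Let $V=n^{\eps}$ and $V'=n^{7\eps}$.
We fix a $V$-universal word and a $V'$-universal word, and maintain the permutation of $\Omega$ defined by each of their prefixes, together with its inverse.
As in Lemma~\ref{lem:table}, this takes $\tO(n^{42\eps})$ time per update.
Let $P$ be the set of prefixes of the first word, so $|P|=\tO(n^{3\eps})$.
A word is \emph{short} if it is given as a product of $O(1)$ letters, stored prefixes and inverses of stored prefixes.
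A short word can be applied to any dart in constant time.

We sample each dart with probability $c\log n/V'$.
The \emph{centre} of $z$ is the first sampled dart on the walk from $z$ along the second word, or $z$ itself if there is none.
W.h.p.\ every dart of $G$ has a sampled centre, so $G$ has $\tO(n/V')$ centres.
We maintain a spanning forest of the multigraph that joins the centres of $z$ and $za$ for every edge $(z,a)$.
The centres of $G$ form one tree, and the ends of each tree edge are connected by a known short word.

Now fix $x\in C\cap G$.

\begin{lemma}\label{lem:navigate}
In $\tO(|C|n^{6\eps}+n^{1-\eps})$ time we can w.h.p.\ either split $C$, or implicitly assign to each $z\in G$ a word $\omega(z)$ with $x\,\omega(z)=z$ and $\omega(x)=1$, such that $q\,\omega(z)$ can be computed in $\tO(1)$ time for any $q\in C$.
\end{lemma}
\begin{proof}
\emph{Stage 1: reaching all darts from $C$.}
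We build words $w_1=1,w_2,\ldots$ such that the sets $Cw_j$ are pairwise disjoint.
We store $qw_j$ for all $q\in C$, and give this dart the \emph{mark} $j$ and a pointer to $q$.
An \emph{address} of $z$ is a triple $(q,j,\ell)$ with $q\in C$, $\ell$ short, and $z=qw_j\ell$.

We traverse the tree of centres, starting at the centre of $x$, which has an obvious address.
Suppose that we move by a short word $e$ from a centre with address $(q,j,\ell)$ to a new centre $r$.
If $ruu'^{-1}$ is marked for some $u,u'\in P$, this gives an address of $r$ with short word $u'u^{-1}$.
Otherwise, we create the next word $w_i=w_j\ell e$, tabulate it on $C$, and give $r$ the address $(q,i,1)$.
If $Cw_i$ meets an earlier set, we have a split, since $qw_i=r$ was unmarked.
The lookups take $\tO(|P|^2n/V')=\tO(n^{1-\eps})$ time in total.

Let $J=\lceil n/(V|C|)\rceil$.
We claim that a split can be found if the number of words reaches $2J$.
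Call $i$ \emph{uniform} if for all $u,u'\in P$, the mark of $qw_iuu'^{-1}$, or its absence, does not depend on $q\in C$.
For uniform $i$, the sets $Cw_iu$ with $u\in P$ are pairwise equal or disjoint.
The letters act on the family of all sets $Cw$, and this is a connected dart structure.
By universality, the union $E_i=\bigcup_{u\in P}Cw_iu$ therefore has at least $V|C|$ darts or equals $G\cup H$.

Moreover, if $i$ is uniform and $j<i$, then $E_i\cap E_j=\emptyset$.
Otherwise, for some $u,u'\in P$ every dart $qw_iuu'^{-1}$ would have mark $j$, and $w_i$ would not have been created.
So at most $J$ indices are uniform.
We test $O(\log n)$ random indices, in $\tO(|C||P|^2)$ time each, and w.h.p.\ one of them gives a split.
This proves the claim.
The tables take $\tO(J|C|)=\tO(|C|+n/V)$ time.

If no split occurs, every centre of $G$ receives an address, and so does every dart of $G$ through its centre.

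\emph{Stage 2: reaching $C\cap G$ from $x$.}
If a short word $e$ leads from a dart with address $(q,j,\ell)$ to a dart with address $(q',j',\ell')$, then the word
$g=w_j\ell e\ell'^{-1}w_{j'}^{-1}$ takes $q$ to $q'$.
We call it a \emph{link} from $q$ to $q'$.
We form links in both directions for all tree edges.
We also form links between each $q\in C\cap G$, with address $(q,1,1)$, and its centre.
These $\tO(|C|+n/V')$ links connect $C\cap G$.
A link can be evaluated on $C$ in $\tO(|C|)$ time.
Either some dart of $Cw_j\ell e\ell'^{-1}$ lacks the mark $j'$, which gives a split, or $g$ permutes $C$.

We keep words $g_1,\ldots,g_m$ that permute $C$ and are tabulated on $C$ with their inverses.
Let $F$ be the family of the $2^m$ products $g_m^{e_m}\cdots g_1^{e_1}$ with $e_i\in\{0,1\}$.
We maintain that the darts $xf$, for $f\in F$, are distinct, starting with $m=0$.
In $O(m+1)$ passes over $C$ we compute the set $xFF^{-1}$, with a product of at most $2m$ factors leading to each of its elements.

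If this set is not $C\cap G$, some link leaves it.
Unless that link gives a split, we obtain a word $h$, tabulated as a permutation of $C$, with $xh\notin xFF^{-1}$.
Then $xF$ and $xhF$ are disjoint.
If $xhf=xhf'$ for different $f,f'\in F$, the test $qf=qf'$ splits $C$.
Otherwise, we put $g_{m+1}=h$.
As $2^m\le|C|$, this stops after $O(\log n)$ steps.

Finally, for $z\ne x$ with address $(q,j,\ell)$, let $\omega(z)$ be the product that takes $x$ to $q$, followed by $w_j\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
Apply Lemma~\ref{lem:navigate}, and suppose that it gives no split.
Choose $y\in C\cap H$ and run $\Rooted(x,y)$.
If the answer is yes, we are done.
Otherwise, we have a conflict and its derivation.
Put $\varphi(z)=y\,\omega(z)$.

Suppose that some pair $(z,z')$ of the derivation has $z'\ne\varphi(z)$.
Take the first such pair, and follow letter by letter the word that produced it.
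We find an edge $(u,a)$ with $\varphi(u)a\ne\varphi(ua)$.
The test $q\,\omega(u)a=q\,\omega(ua)$ holds at $x$ and fails at $y$.

If there is no such pair, the conflict gives a dart $z$ with $\lambda(z)\ne\lambda(\varphi(z))$, or darts $z_1\ne z_2$ with $\varphi(z_1)=\varphi(z_2)$.
Then the label of $q\,\omega(z)$, or the test $q\,\omega(z_1)=q\,\omega(z_2)$, distinguishes $x$ from $y$.
In each case, evaluating the test on $C$ takes $\tO(|C|)$ time and splits $C$.
\end{proof}

\section{Isomorphism queries}\label{sec:iso}
This section proves Theorem~\ref{thm:iso}.
We use the parameters
\[
b=n^{7\eps},\quad k=n^{15\eps},\quad K=ckb\log n,\quad R=K^{28},\quad \eta=\frac1{cR},\quad \tau=(cRb)^2\log n.
\]
Thus $K=\tO(n^{0.0022})$, $R=\tO(n^{0.0616})$ and $\tau=\tO(n^{0.1246})$.
The updates are divided into \emph{phases} of $k$ updates each.

\subsection{Colouring the darts}
Fix a list consisting of the empty word and $c\eta^{-1}\sqrt n\log n$ random words of length $\tau+1$.
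Let $\lambda^*(x)$ be the fingerprint of the pattern of $x$ for this list.
By Lemma~\ref{lem:table} with $\rho=1$, we maintain $\lambda^*$ in $O(n^{0.82})$ time per update, and an update changes $O(n^{0.69})$ of its values.

At the start of a phase, we choose a set $U$ of words, in the manner of an observation table~\cite{Ang87}.
The \emph{colour} of $x$ is the tuple $(\lambda^*(xu))_{u\in U}$.
We begin with $U=\{1\}$.
While there are $a\in A$, $u\in U$ and a colour class on which $\lambda^*(xau)$ takes two values at least $n/(2b)$ times each, we add $au$ to $U$.
Each addition raises the entropy of the colour of a uniform dart by at least $1/b$ bits.
So $U$ has $\tO(b)$ words of length $\tO(b)$, and it is computed in $\tO(nb^2)$ time.
This is $\tO(n^{1-\eps})$ per update of the phase.

During the phase, $U$ is fixed.
The \emph{signature} of $x$ consists of the colours of $xa$ for all $a\in A\cup\{1\}$.
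We maintain all signatures by storing the corresponding walks, and we keep the partition of $G\cup H$ by signature, with the sizes of its classes.
This takes $O(n^{0.7})$ time per update, and only $O(n^{0.7})$ darts change their signature during the whole phase.
Every signature class is an invariant set.

Consider a time at which $G$ and $H$ are connected and of equal size.
We call this time \emph{homogeneous} if every signature class has more than $n/b$ darts.

\begin{lemma}\label{lem:colours}
At a homogeneous time, $G\cup H$ has at most $b$ colours, and w.h.p.\ the following hold for all darts $x,y\in G\cup H$ of the same colour.
\begin{enumerate}
\item[(a)] For every letter $a$, the darts $xa$ and $ya$ have the same colour.
\item[(b)] Every word of length at most $R$ that is closed at $x$ is closed at $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, some colour class contains two signature classes that differ in a value $\lambda^*(xau)$.
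At least $n/(2b)$ darts of each have kept their signature since the start of the phase.
This contradicts the stopping rule for $U$.

For (b), let $\mu_{x,y}$ and $\nu_{x,y}$ be the distributions of $(xw,yw)$ for a random word $w$ of length $\tau$ and $\tau+1$, respectively.
Let $f_{x,y}(z)$ be a dart $z'$ that maximizes $\nu_{x,y}(z,z')$.
We claim that w.h.p., whenever $\lambda^*(x)=\lambda^*(y)$, the mass of $\nu_{x,y}$ outside the graph of $f_{x,y}$ is at most $\eta$.

Fix a pair $(x,y)$ for which this mass exceeds $\eta$, and let $m_z$ be the part of it with first coordinate $z$.
Greedy balancing divides all pairs with first coordinate $z$ into two groups of mass at least $m_z/2$ each.
Take a Poisson number of samples from $\nu_{x,y}$, with mean $\sqrt n/\eta$.
Both groups of $z$ are hit with probability $\Omega(\min\{1,nm_z^2/\eta^2\})$, independently for different $z$.
By the Cauchy--Schwarz inequality, $\sum_z nm_z^2/\eta^2\ge1$, so this happens for some $z$ with constant probability.
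Our list is long enough for $\Omega(c\log n)$ such trials.
Hence w.h.p.\ it has two words that agree at $x$ and differ at $y$, and then the patterns differ.
A union bound proves the claim.

Now let $x,y$ have the same colour, and put $\Delta(x,a)=\|p_\tau(x,\cdot)-p_\tau(xa,\cdot)\|_1$.
Both $\mu_{x,y}$ and $\mu_{xa,ya}$ are pointwise at most $4d\,\nu_{x,y}$.
So both have mass $O(\eta)$ outside the graph of $f_{x,y}$, and
\[
\Delta(y,a)\le\|\mu_{x,y}-\mu_{xa,ya}\|_1\le\Delta(x,a)+O(\eta).
\]
Average over the more than $n/b$ darts $x$ of the colour of $y$.
Lemma~\ref{lem:smooth} gives $\Delta(y,a)=O(b\sqrt{(\log n)/\tau}+\eta)$ for every $y\in G\cup H$.
Consequently, the middle term above is at most $1/(10R)$ for all pairs of the same colour.

Let $u$ be closed at $x$ and have length at most $R$.
By (a), we can sum along $u$ to get $\|\mu_{x,y}-\mu_{x,yu}\|_1\le1/10$.
So each of these two distributions has mass more than $1/2$ on the graph of $f_{x,y}$.
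Hence some word $w$ satisfies $yw=f_{x,y}(xw)=yuw$, and $yu=y$ follows.
\end{proof}

\subsection{Wide and narrow structures}
Consider $G$ at a homogeneous time. The same definitions apply to $H$.
By Lemma~\ref{lem:colours}(a), the letters permute the colours of $G$ transitively.
So all colour classes of $G$ have the same size, which is at least $n/(4b)$.
Fix one of them, $C$.

Choose words of length less than $b$ that lead from the colour of $C$ to all colours of $G$.
Let $S$ be the resulting Schreier generators of the subgroup of the free group that fixes this colour.
The set $S$ is symmetric and consists of $O(b)$ words of length less than $2b$.
These words generate a transitive permutation group $\Gamma$ on $C$.
The \emph{length} of an element of $\Gamma$ is measured with respect to $S$, and $B_r$ is the set of elements of length at most $r$.
Lemma~\ref{lem:colours}(b) gives
\begin{equation}\label{eq:free}
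\text{a nontrivial element of length at most } R/(2b) \text{ fixes no dart of } C.
\end{equation}

We use the following observation twice.
Let $G'$ be a connected structure with the same colours and the same action of the letters on colours, and let $C'$ be its class corresponding to $C$.
Then every bijection $\varphi:C\to C'$ that commutes with $S$ extends to an isomorphism $G\to G'$, namely $xw\mapsto\varphi(x)w$ for a fixed $x\in C$.
Indeed, $xw=xw'$ means that $ww'^{-1}$ lies in the subgroup generated by $S$ and fixes $x$, and this is equivalent to its fixing $\varphi(x)$.
Labels are preserved because colours determine them.

\begin{definition}
$G$ is \emph{wide} if $|B_r|>Kr$ for some $1\le r\le K^{26}$, and \emph{narrow} otherwise.
\end{definition}

By \eqref{eq:free}, $|B_r|=|xB_r|$ in this range.
So a breadth-first search, stopped after $O(K^{27})$ darts, decides in $\tO(b^2K^{27})$ time which case holds.

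\begin{lemma}\label{lem:wide}
Let $G$ and $G'$ be the states of one structure at two homogeneous times of the same phase.
If $G$ is wide, then $G\cong G'$.
\end{lemma}
\begin{proof}
We write $zw$ for the action at the time of $G$, and $z\circ w$ for the action at the time of $G'$.
At most $4k$ edges $(z,a)$ are \emph{edited}, meaning that $za\ne z\circ a$.
Every colour of $G$ has a dart that lies in $G'$ and has the same signature at both times.
Hence $G$ and $G'$ have the same colours and the same action on colours.
Let $\Omega_0$ be the set of darts that lie in both and have the same colour in both.
It contains all but $O(n^{0.7})$ darts of $G$, and no unedited edge enters or leaves it.

A word of length at most $R$ that is closed on $C$ is also closed on the corresponding class $C'$ of $G'$.
Indeed, its walk uses an edited edge for at most $4kR$ starts.
So it is closed in $G'$ at some dart of $C\cap\Omega_0$, and Lemma~\ref{lem:colours}(b) applies.

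Take $r\le K^{26}$ with $|B_r|>Kr$.
By \eqref{eq:free}, balls of radius $O(r\log n)$ have at most $n$ elements.
So some multiple $r'=O(r\log n)$ of $r+1$ satisfies $|B_{r'+r+1}|\le1.01|B_{r'}|$.
Represent each element of $\Gamma$ by a fixed shortest word over $S$, and define $\Phi(z,g)=(zg)\circ g^{-1}$.

Fix $z\in C$ and $s\in S\cup\{1\}$.
Choose $g\in B_r$ and $h\in B_{r'}$ uniformly and independently.
For each $g$, the sets $sgB_{r'}$ and $B_{r'}$ share at least $99\%$ of their elements.
So we can define $m$, uniform in $B_{r'}$ and independent of $g$, such that $m=sgh$ with probability at least $0.99$.
For each $h$, the dart $zsg$ is uniform among $|B_r|$ darts.
So the walk from it along $h$ uses an edited edge with probability at most $8kbr'/(Kr)\le0.01$.
Thus, with probability at least $0.98$,
\begin{equation}\label{eq:path}
m=sgh,\ \text{and the walk from } zsg \text{ along } h \text{ reaches } zm \text{ by unedited edges.}
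\end{equation}

In particular, the independent events $zsg\in\Omega_0$ and $zm\in\Omega_0$ have the same truth value with probability at least $0.98$.
Their probabilities are therefore both at least $0.98$ or both at most $0.02$.
This holds for all $z$ and all $s\in S\cup\{1\}$, so by transitivity the same alternative holds throughout $C$.
It is the first one, because the average of $\Pr[zm\in\Omega_0]$ over $z\in C$ is $|C\cap\Omega_0|/|C|>1/2$.

Suppose that \eqref{eq:path} holds and $zm\in\Omega_0$.
Then $y=\Phi(z,m)$ lies in $C'$.
The word $sghm^{-1}$ has at most $R$ letters and is closed on $C$, hence also on $C'$.
Therefore $y\circ sgh=y\circ m=zm=(zsg)\circ h$, which gives $\Phi(zs,g)=y\circ s$.
We have shown that
\begin{equation}\label{eq:agree}
\Pr[\Phi(zs,g)=\Phi(z,m)\circ s]\ge0.96 .
\end{equation}

For $s=1$, the two sides of \eqref{eq:agree} are independent.
So there is a dart $\varphi(z)\in C'$ that each of $\Phi(z,g)$ and $\Phi(z,m)$ equals with probability at least $0.96$.
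For $s\in S$, \eqref{eq:agree} then forces $\varphi(zs)=\varphi(z)\circ s$.
Since both actions are transitive, $\varphi$ is onto $C'$ and its fibres have equal size.
As $|G|$ and $|G'|$ differ by at most $k$, we have $|C|<2|C'|$.
So $\varphi$ is a bijection, and it extends to an isomorphism.
\end{proof}

For narrow structures, we need two known results.
The first is due to Bergman, and a proof is included in the appendix.

\begin{lemma}[{see \cite[Chapter 2]{KL00}}]\label{lem:bergman}
Suppose that a set of strings is closed under taking substrings and has at most $\ell$ strings of length $\ell$.
Then each of its strings of length at least $2\ell$ has the form $uyv$, where $|u|,|v|\le\ell$ and $y$ has a period of at most $\ell$.
\end{lemma}

\begin{lemma}[{Lucchini~\cite{Luc98}; \cite[Theorem 2.20]{Isa08}}]\label{lem:lucchini}
Let $Q$ be a proper cyclic subgroup of a finite group $\Gamma$, and let $Z$ be the largest normal subgroup of $\Gamma$ contained in $Q$.
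Then $[Q:Z]<[\Gamma:Q]$.
\end{lemma}

\begin{lemma}\label{lem:narrow}
If $G$ is narrow, it has at least $|G|/K^{27}$ automorphisms.
\end{lemma}
\begin{proof}
As $|B_{4K}|\le4K^2$, there is an $\ell$ with $2K<\ell\le4K$ such that at most $\ell$ elements have length exactly $\ell$.
Apply Lemma~\ref{lem:bergman} to the lexicographically least shortest representatives of the elements of $\Gamma$.
Every element has the form $up^jv$ with $u,p\in B_\ell$ and $v\in B_{2\ell}$.
There are at most $I=128K^6$ such triples $(u,p,v)$, so some $p\in B_\ell$ generates a subgroup of index at most $I$.
By Lemma~\ref{lem:lucchini}, $\Gamma$ has a normal cyclic subgroup $Z=\langle\zeta\rangle$ of index at most $I^2$, where $\zeta=p^i$ for some $i\le I$.
In particular, $\zeta$ has length at most $I^2$.

Every coset of a subgroup contains an element whose length is less than the index.
The commutator $[\gamma,\zeta]=\gamma^{-1}\zeta^{-1}\gamma\zeta$ lies in $Z$ and depends only on the coset $Z\gamma$.
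Hence it has length at most $M=4I^2$ for every $\gamma\in\Gamma$.
Put $T=2KM+1$.
Then $2TM\le K^{26}$, and $|Z|\ge|C|/I^2\ge T^3$.

We claim that no subgroup $D$ generated by such commutators has both $|D|\ge T$ and $[Z:D]\ge T$.
Otherwise, $D$ has $T$ distinct elements of length at most $TM$.
Multiplying them by $1,\zeta,\ldots,\zeta^{T-1}$ gives $T^2$ distinct elements of $B_{2TM}$.
This contradicts $|B_{2TM}|\le2KTM<T^2$.

Let $\Lambda$ be the stabilizer of a dart of $C$, let $1\ne\gamma\in\Lambda$, and put $D_\gamma=\langle[\gamma,\zeta]\rangle$.
Since $\zeta^{-j}\gamma\zeta^j=\gamma[\gamma,\zeta]^j$, every element of the coset $\gamma D_\gamma$ is nontrivial and fixes a dart.
If $[Z:D_\gamma]<T$, one of them has length less than $TI^2$, contrary to \eqref{eq:free}.
So the claim gives $|D_\gamma|<T$.

Now generate a subgroup $D$ by adjoining the groups $D_\gamma$ one at a time.
Each step multiplies the order by less than $T$.
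If the order ever reached $T$, it would at that step be less than $T^2$, and the index in $Z$ would be at least $T$.
The claim excludes this, so $|D|<T$.

The element $\zeta^{|D|}$ commutes with all of $\Lambda$.
Hence $\Lambda$ has at most $TI^2\le K^{26}$ conjugates, and at least $|C|/K^{26}$ darts of $C$ share one stabilizer.
Any two of them are related by a bijection of $C$ that commutes with $\Gamma$, and thus by an automorphism of $G$.
Finally, $|C|\ge|G|/b\ge|G|/K$.
\end{proof}

\subsection{The query algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We maintain the data structures of Sections~\ref{sec:rooted} and~\ref{sec:invariant}, together with the signatures.
Their preprocessing and update times are within the stated bounds.
If $|G|\ne|H|$, we answer no.
Otherwise, there are three cases.

If the current time is not homogeneous, some signature class is an invariant set with at most $n/b$ darts.
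Lemma~\ref{lem:invariant} answers the query in $\tO(n^{1-\eps})$ time.

Suppose that the time is homogeneous and one of $G,H$ is narrow.
If $G\cong H$, then by Lemma~\ref{lem:narrow} a fixed $x\in G$ and a uniform $y\in H$ satisfy $\Rooted(x,y)$ with probability at least $K^{-27}$.
We try $cK^{27}\log n$ random darts $y$ and answer yes iff one succeeds.
This takes $\tO(K^{27}n^{11/12})=O(n^{0.98})$ time.

Finally, suppose that the time is homogeneous and both structures are wide.
The first time this happens in a phase, we apply Lemma~\ref{lem:invariant} with $C=G\cup H$ and store the answer.
The cost $\tO(n^{1+6\eps})$ is less than the cost of starting the phase.
By Lemma~\ref{lem:wide}, the stored answer is correct at every later homogeneous time of the phase, so we simply return it.
\end{proof}

\section{Applications}
We state the consequences for three kinds of input.

\begin{theorem}\label{thm:applications}
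Each of the following problems on inputs of size $n$ can be solved w.h.p.\ in $\tO(n^{1-\eps})$ amortized expected time per operation, after $\tO(n^{2-\eps})$ expected preprocessing time.
The rooted version of each takes $\tO(n^{11/12})$ amortized expected time per operation.
\begin{enumerate}
\item[(1)] Isomorphism of two connected maps on arbitrary closed surfaces, where an update deletes an edge or inserts one between two given corners.
\item[(2)] Simultaneous conjugacy of two transitive tuples of $O(1)$ permutations, where an update multiplies one permutation by a transposition.
\item[(3)] Combinatorial isomorphism of two triangulations of fixed dimension that are connected through facets, where an update glues or unglues two facets, or inserts or deletes an unglued simplex.
\end{enumerate}
Connectivity or transitivity is required only at the time of a query.
\end{theorem}
\begin{proof}
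Problem~(2) is Theorem~\ref{thm:iso} with constant labels.
An oriented map is a dart structure with two permutations.
If the surface is non-orientable, or if reflections are allowed, we use the flags of the map with their three standard involutions~\cite{KMNZ}.
For a triangulation of dimension $m$, a dart is a top-dimensional simplex with an ordering of its vertices.
We use $m$ involutions that exchange adjacent vertices in the ordering, and one that crosses the facet opposite the first vertex, fixing the dart if that facet is unglued.
In each case, isomorphisms of the objects correspond to isomorphisms of the dart structures, and one operation becomes $O(1)$ updates.
\end{proof}

\appendix
\section{Appendix: Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:smooth}}
Let $Z_0$ be uniform in $\Omega$, and let $Z_0,Z_1,\ldots$ be the walk along random steps.
Put $h_j=H(Z_j\mid Z_0)$, where $H$ denotes entropy in nats.
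By stationarity and the Markov property, $h_{j+1}-h_j=I(Z_1;Z_{j+1}\mid Z_0)$.
By the data processing inequality, these differences do not increase.
Their sum is at most $\ln n$, so $h_{t+1}-h_t\le(\ln n)/t$.

This mutual information is the expected relative entropy of $p_t(Z_1,\cdot)$ with respect to $p_{t+1}(Z_0,\cdot)$.
Pinsker's and Jensen's inequalities give
\[
\mathbf{E}\,\|p_t(Z_1,\cdot)-p_{t+1}(Z_0,\cdot)\|_1\le\sqrt{2(\ln n)/t}.
\]
The first step is empty with probability $1/2$ and is any given letter with probability $1/(4d)$.
The triangle inequality through $p_{t+1}(Z_0,\cdot)$ now gives the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:universal}}
If a word is not $V$-universal, its walk stays in a connected set of fewer than $V$ darts that has an outgoing edge.
Up to renaming, there are $V^{O(V)}$ such sets with their partial actions and starts.
Fix one, and turn its outgoing edges into loops.
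The walk becomes an irreducible symmetric Markov chain whose nonzero transition probabilities are at least $1/(4d)$.
By the commute time bound, its hitting times are $O(V^2)$.
So in every $O(V^2)$ steps it uses an outgoing edge with constant probability.
It avoids them for $cV^3\log n$ steps with probability $n^{-\Omega(cV)}$, and a union bound finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:bergman}}
Call a substring of length $\ell$ of the given string a \emph{window}.
There are at least $\ell+1$ windows, so two at distance at most $\ell$ are equal.
Let $p\le\ell$ be the least distance between equal windows.
Extend such a pair to a maximal substring $y$ with period $p$, and write the string as $uyv$.
The first $p$ windows of $y$ are distinct by the choice of $p$.

Suppose that $|v|>\ell-p$, and consider the windows that end $j=1,\ldots,\ell-p+1$ positions after $y$.
For $j\le\ell-p$, they begin with a rotation of the first $p$ letters of $y$, and they first violate the period $p$ at different positions.
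For $j=\ell-p+1$, the first $p$ letters are not such a rotation, since their letter counts differ.
This gives $\ell+1$ distinct windows, a contradiction.
Hence $|v|\le\ell$, and by symmetry $|u|\le\ell$.\qed

\end{document}
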